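\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\noindent\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\Large\bf On Higher Spin Curvature to All Orders}
\end{center}

\begin{center}
{\sc Abstract}
\end{center}
We continue the quadratic de Wit--Freedman curvature of Manvelyan, Mkrtchyan,
R\"uhl and Tovmasyan to all orders in the fields, for every spin, in flat and in
(A)dS space. The result is a geometric series with local terms, covariant under
a closed gauge algebra. Besides the ordinary higher spin fields it contains
fields of higher depth. For spin 3 and all higher odd spins, in flat space of
dimension $d\geq6$, we prove that ordinary gauge fields of other spins do not
suffice even for the cubic term.

\section{Introduction}

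A gauge field acquires a geometrical meaning through its curvature, which
measures how far the field is from a pure gauge. For a symmetric field of spin
$s$ the linear curvature and the generalized Christoffel symbols $\Gamma$ are
due to de Wit and Freedman \cite{DF}. The first nonlinear step was made by
Manvelyan, Mkrtchyan, R\"uhl and Tovmasyan \cite{MMRT}. For unconstrained fields
in flat space they found, schematically,
\begin{equation}\label{old}
R=d\Gamma+\Gamma*\Gamma,\qquad \delta h=\nabla\epsilon+\epsilon*\Gamma .
\end{equation}
This curvature is covariant at the lowest nontrivial order, in the sense that
$\delta R$ is linear in $R$ and its derivatives. They left open the existence of
higher orders, the other fields that must then enter, the relation to the
frame-like formulation, and the continuation to AdS space, where the linear
curvature was known \cite{MR}.

Two groups of results are closest to these questions. For Fronsdal's constrained
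fields the three-derivative spin 3 selfinteraction is obstructed \cite{BBvD},
and in flat space other spins do not help \cite{BBL}. These results concern
deformations of an action, so they do not decide the fate of (\ref{old}).
Indeed, off shell there is a closed gauge algebra for unconstrained fields of
all spins, given by the Moyal commutator \cite{Segal} (see \cite{Bek} for a
review). Vasiliev \cite{Vas} and Grigoriev \cite{Grig} gave its nonlinear
frame-like formulation, which contains curvatures implicitly. As we shall see,
however, the Moyal system is not in general a continuation of (\ref{old}).

In this paper we construct such a continuation in the metric-like approach. In
Section 2 we recall the quadratic curvature and take spin 2 as an example. In
Section 3 we derive an obstruction for spin 3 and the other odd spins. In
Section 4 we construct the full curvature for any spin, and in Section 5 we
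identify its quadratic term. Section 6 treats (A)dS space.

In the notation explained later, all curvatures are coefficients of one series,
\begin{equation}\label{new}
C=\Pi\big(H-H\circ GH+H\circ G(H\circ GH)-\dots\big).
\end{equation}
Here $H$ collects the Taylor coefficients of the fields at a point, $\circ$ is
an associative product, and $G$ and $\Pi$ are explicit algebraic operators. We
prove the following, order by order in the fields.
\begin{itemize}
\item The gauge algebra closes, every term of (\ref{new}) is local, and the
variation of each curvature is linear in the curvatures and their derivatives.
\item The curvatures vanish precisely on pure gauge configurations.
\item After local redefinitions, the selfcoupling of the spin $s$ field is
exactly (\ref{old}), for all $s$ simultaneously.
\end{itemize}
By the selfcoupling we mean the bilinear terms of the spin $s$ transformation
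and curvature that contain only the spin $s$ field and parameter.

The system has one ordinary (matrix-valued) gauge field of each spin. It also
has fields whose gauge transformations contain $3,5,7,\dots$ derivatives. These
are off-shell relatives of partially massless fields \cite{SV}, for which other
higher spin algebras are known \cite{JM}. Section 3 shows that some such
enlargement is unavoidable.

Several tools are borrowed. The star product of Taylor series is used as in
\cite{Vas,Grig}, the $sl_2$ splitting comes from the theory of normal forms
\cite{CS}, and series like (\ref{new}) are familiar from homological
perturbation theory, see \cite{CD}. The new step is to let the ordering
prescription of the star product depend on auxiliary variables, on which the
fields depend as well. Averaging over these variables produces the contraction
in (\ref{old}).

\section{Quadratic curvature and the example of spin 2}

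We use the notation of \cite{MMRT}. Symmetric tensors are polynomials
$h(x;a)=h_{\mu_1\dots\mu_s}(x)a^{\mu_1}\cdots a^{\mu_s}$, and
$\nabla_\mu=\partial/\partial x^\mu$. The symbol $*_c$ denotes the full
contraction of the indices carried by the vector $c$. Fields and parameters are
square matrices, and products include the matrix product. Throughout,
\[
n=s-1 .
\]
A gauge field is called ordinary if $\delta_{(0)}h=(a\nabla)\epsilon$ with
unconstrained $h$ and $\epsilon$. Its Christoffel symbols and their variations
are
\begin{align}
\Gamma^{(l)}(x;b,a)&=\sum_{i=0}^{l}\frac{(-1)^i}{i!}
(b\nabla)^{l-i}(a\nabla)^i(b\partial_a)^ih(x;a),\label{Gam}\\
\delta_{(0)}\Gamma^{(l)}(x;b,a)&=\frac{(-1)^l}{(n-l)!}
(a\nabla)^{l+1}(a\partial_b)^{n-l}\epsilon(x;b).\label{dGam}
\end{align}
The linear curvature $R_{(1)}=\Gamma^{(s)}$ is invariant, and we put
$\Gamma=\Gamma^{(n)}$. With
$A=(b\partial_e)(a\partial_f)-(b\partial_f)(a\partial_e)$ the result of
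\cite{MMRT} reads
\begin{align}
\delta_{(1)}h=T(h,\epsilon)&=\tfrac12\big[\Gamma(x;c,a)*_c\epsilon(x;c)
+(-1)^s\epsilon(x;c)*_c\Gamma(x;c,a)\big],\label{T}\\
R_{(2)}(x;b,a)&=\frac{1}{2(s!)^2}A^s\,\Gamma(x;c,e)*_c\Gamma(x;c,f).\label{R2}
\end{align}
For odd $s$ only commutators occur, so the field may take values in any Lie
algebra. The property that we need is
\begin{equation}\label{Noe}
\delta_{(1)}R_{(1)}+\delta_{(0)}R_{(2)}=0\qquad\text{if }h=(a\nabla)\epsilon' .
\end{equation}
To see it, write $R_{(1)}=(s!)^{-2}A^s(e\nabla)^sh(x;f)$. For such $h$ the
operator $A^s$ kills every term of $\delta_{(1)}R_{(1)}$ in which $(e\nabla)$
falls on $\Gamma$. The remaining term is $-\delta_{(0)}R_{(2)}$ by (\ref{dGam}).

Any first order transformation defines a bracket $B$ of parameters through
\begin{equation}\label{Bdef}
T((a\nabla)\epsilon_1,\epsilon_2)-T((a\nabla)\epsilon_2,\epsilon_1)
=(a\nabla)B(\epsilon_1,\epsilon_2).
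\end{equation}
For (\ref{T}) a telescoping sum gives
\begin{align}
B(\epsilon_1,\epsilon_2)&=\tfrac12(-1)^n
\big[P(\epsilon_1,\epsilon_2)-P(\epsilon_2,\epsilon_1)\big],\label{B}\\
P(\epsilon_1,\epsilon_2)&=\sum_{l=0}^n(-1)^l
(a\nabla)^{n-l}\epsilon_1(x;c)*_c(a\nabla)^l\epsilon_2(x;c).\label{P}
\end{align}

For a single spin 2 field, (\ref{T}) is the first correction to a diffeomorphism
of $g_{\mu\nu}=\eta_{\mu\nu}+2h_{\mu\nu}$, and $-R_{(1)}-R_{(2)}$ is the
beginning of $R_{\mu\nu\lambda\rho}a^\mu b^\nu a^\lambda b^\rho$. Here the
higher orders can be obtained without Noether's procedure. The function
$H=\frac12(g^{\mu\nu}-\eta^{\mu\nu})a_\mu a_\nu$ transforms with a Poisson
bracket, $\delta H=(a\nabla)\Lambda+\{H,\Lambda\}$. In Riemann normal
coordinates $y$ around a point,
\begin{equation}
(y\partial_a)H=0,\qquad
H=\tfrac16R_{\mu\nu\lambda\rho}a^\mu y^\nu a^\lambda y^\rho+O(y^3).
\end{equation}
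So the curvature is the part of the Taylor series that cannot be gauged away,
and it is singled out by the $sl_2$ algebra generated by $(a\partial_y)$ and
$(y\partial_a)$. This is the description that we shall generalize.

\section{The case of spin 3 and of other odd spins}

Let $s\geq3$ be odd and $d\geq6$. Let the spin $s$ fields take values in a Lie
algebra $\mathfrak g$ and have the selfcoupling (\ref{T}). We admit any number
of ordinary gauge fields of spins different from $s$. We also admit fields
without gauge freedom, whose linear curvature is the field itself. All other
couplings are arbitrary local Poincar\'e invariant expressions without the
Levi-Civita tensor.

Suppose that $R_{(3)}$ and $\delta_{(2)}$ exist for all these fields, so that
through second order in the fields $\delta R$ is a combination of the curvatures
and their derivatives. We shall deduce that
$[[\mathfrak g,\mathfrak g],\mathfrak g]=0$.

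First we derive the Jacobi identity on Killing tensors, the solutions of
$(a\nabla)k=0$. It is a standard consequence of closure \cite{BBvD,JT}, but
covariance alone implies it. We use two facts about local multilinear
expressions $X$.
\begin{itemize}
\item If $R_{(1)}[X]=0$, then $X=(a\nabla)X'$ with $X'$ local. Indeed, at total
momentum $\xi$ the curvature is $X$ evaluated at $(b\xi)a-(a\xi)b$. So $X$
vanishes on the quadric $(a\xi)=0$ and is divisible by $(a\xi)$.
\item If $(a\nabla)X=0$ for all values of one argument, then $X=0$. Indeed, that
argument can be given compact support, while Killing tensors are polynomials.
\end{itemize}
By assumption $[\delta_{\epsilon_1},\delta_{\epsilon_2}]R$ is a combination of
curvatures through first order in the fields. At order zero this gives a local
bracket (\ref{Bdef}) for the whole system. At first order it shows that the
linear part $Y_{12}(h)$ of
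$([\delta_{\epsilon_1},\delta_{\epsilon_2}]-\delta_{B(\epsilon_1,\epsilon_2)})h$
has zero linear curvature when $h$ is a pure gauge. Hence
$Y_{12}((a\nabla)\epsilon_3)=(a\nabla)B_{123}$ with a local $B_{123}$, which
vanishes if $\epsilon_3$ is Killing. The Jacobi identity for three variations,
taken at $h=0$, reads
$(a\nabla)\sum_{\rm cycl}[B(B(\epsilon_1,\epsilon_2),\epsilon_3)-B_{123}]=0$.
For Killing tensors we obtain
\begin{equation}\label{Jac}
\sum_{\rm cycl}B(B(k_1,k_2),k_3)=0 .
\end{equation}

Next we isolate a part of (\ref{Jac}) that does not depend on $d$. A Killing
tensor of rank $m$ has degree at most $m$ in $x$, and its part of degree $t$ is
an irreducible $GL(d)$ tensor with Young diagram $(m,t)$, see e.g.\ \cite{Vas}.
Let $V_m$ be the part of degree $m$. It is spanned by
\begin{equation}
k_{\alpha\beta}=[(\alpha x)(\beta a)-(\beta x)(\alpha a)]^m ,
\end{equation}
and the translates of these span all Killing tensors of rank $m$. In
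(\ref{Jac}) we take all three arguments in $V_n\otimes\mathfrak g$ and keep the
component in $V_n\otimes\mathfrak g$.

If the inner bracket has rank $m$ and degree $t$, the outer one contains $t$
derivatives. For $t<m$ this part of $B$ vanishes on $V_m\times V_n$, since it
would give a Killing tensor of rank $n$ and degree greater than $n$. It then
vanishes on all Killing tensors, because independent translations of generic
$k_{\alpha\beta}$ and $k_{\alpha'\beta'}$ can be produced by one common
translation. So only maps $V_n\times V_n\to V_m$ and $V_m\times V_n\to V_n$
contribute.

On $k_{\alpha\beta},k_{\alpha'\beta'}$ such a map gives a polynomial in the
scalar products of $\alpha,\beta,\alpha',\beta',x,a$, and these are
algebraically independent for $d\geq6$ \cite{Weyl}. The polynomial is unchanged
by shifts of $x$ orthogonal to the first four vectors, and it is symmetric in
$x$ and $a$ up to a sign. Therefore it does not contain $x^2$, $(xa)$ or $a^2$.
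In other words, these maps only permute and contract indices, and their
compositions produce no factors of $d$.

For the selfcoupling the map is explicit. Let $\pi$ be the Young projector onto
$V_n$, which kills the image of $(a\nabla)$. Each of the $s$ terms of (\ref{P})
equals the first one modulo this image, so on $V_n\times V_n$
\begin{equation}
P(k_1,k_2)=s!\;k_1\bullet k_2,\qquad
k_1\bullet k_2=\pi\big(k_1(a;c)*_ck_2(x;c)\big).
\end{equation}
Since $n$ is even, $\bullet$ is commutative. With $t_i\in\mathfrak g$ our
identity becomes
\begin{equation}\label{Jac2}
\sum_{\rm cycl}(k_1\bullet k_2)\bullet k_3\otimes[[t_1,t_2],t_3]
+\sum_{m\neq n}(\text{terms with the inner bracket in }V_m)=0 .
\end{equation}
This states that a polynomial in the scalar products of six vectors with each
other and with $x,a$ vanishes. These products are again independent for
$d\geq6$. So (\ref{Jac2}) holds with the same coefficients in every dimension.
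It is then a formal identity between contraction patterns, as these are linearly
independent in large dimension. Such an identity remains true for anticommuting
$x,a$ and an antisymmetric metric, which is the well known continuation to
negative dimension \cite{neg}.

We apply it to a space of dimension $2n$ with symplectic form $\omega$ and basis
$p_i,q_i$, $\omega(p_i,q_j)=\delta_{ij}$. Young diagrams are transposed. Thus
$V_m\subset\Lambda^m\otimes\Lambda^m$ is now spanned by the tensor squares of
decomposable $m$-vectors. The space $\Lambda^n$ has the symmetric scalar product
\[
(x_1\wedge\dots\wedge x_n,\;y_1\wedge\dots\wedge y_n)=\det\omega(x_i,y_j).
\]
Elements of $V_n$ are symmetric operators on it, and $X\bullet Y=\pi(XY)$ up to
an irrelevant overall sign. Since $\pi$ is self-adjoint,
$\tr((X\bullet Y)Z)=\tr(XYZ)$ for $X,Y,Z\in V_n$. This expression is totally
symmetric.

Let $L_0\subset\Lambda^n$ consist of the traceless $n$-vectors, and $L_1$ of
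$\omega$ times traceless $(n-2)$-vectors. These irreducible $Sp(2n)$ modules are
orthogonal and have highest vectors
\[
\ell=p_1\wedge\dots\wedge p_n,\qquad
\rho=p_1\wedge\dots\wedge p_{n-2}\wedge(p_{n-1}\wedge q_{n-1}+p_n\wedge q_n).
\]
Let $\ell',\rho'$ be their images under $p\to q$, $q\to-p$, and let
$\ell_0=\bigwedge_i(p_i+q_i)\in L_0$. We use the elements
\begin{equation}
\begin{gathered}
I=[(xa)^2-x^2a^2]^{n/2},\qquad z_0=\ell_0\otimes\ell_0,\\
z_1=\ell\otimes\rho+\rho\otimes\ell,\qquad
z_1'=\ell'\otimes\rho'+\rho'\otimes\ell' .
\end{gathered}
\end{equation}
All four lie in $V_n$. In particular $z_1$ is the variation of
$\ell\otimes\ell$ under $\delta p_{n-1}=-q_n$, $\delta p_n=q_{n-1}$. The element
$I$ is invariant. The element $z_0$ lies in an irreducible module $Z_0$ of
highest weight $(2^n)$, and $z_1,z_1'$ lie in one, $Z_1$, of highest weight
$(2^{n-2},1,1)$.

Neither $Z_0$ nor $Z_1$ occurs in $V_m$ with $m\neq n$. For spin 3 this is
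visible from the dimensions:
\[
V_0=V_4=\mathbf 1,\qquad V_1=V_3=\mathbf{10},\qquad
V_2=\mathbf 1+\mathbf 5+\mathbf{14},
\]
with $Z_0=\mathbf{14}$ and $Z_1=\mathbf 5$. In general $V_m\cong V_{2n-m}$ and
$V_m=0$ for $m>2n$, so we may take $m<n$. The entries of a weight of $V_m$ sum
to at most $2m$, which leaves only the possibility $Z_1\subset V_{n-1}$. But a
vector of weight $(2^{n-2},1,1)$ in $V_{n-1}$ is built from the $p_i$ alone. It
thus lies in the irreducible $GL(n)$ module of highest weight $(2^{n-1},0)$ and
is not a highest vector.

Now put $(k_1,k_2,k_3)=(I,z_0,z_1)$ in (\ref{Jac2}) and take the trace with
$z_1'$. Since $I$ is invariant, every term with $m\neq n$ contains an
equivariant map $Z_0\to V_m$, $Z_1\to V_m$ or $V_m\to Z_1$. So all contributions
of other spins vanish.

The operator $I$ acts on $L_0$ and $L_1$ by numbers $\lambda_0$ and $\lambda_1$.
In its binomial expansion the first term is a multiple of the identity. The
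second is a nonzero multiple of the trace followed by $\omega\wedge$, which
vanishes on $L_0$ but not on $L_1$. The others contain double traces and vanish
on both. Hence $\lambda_0\neq\lambda_1$. We have
\[
I\bullet z_0=\lambda_0z_0,\qquad
I\bullet z=\tfrac12(\lambda_0+\lambda_1)z\quad(z\in Z_1),
\]
and $\tr(z_0z_1z_1')=(\ell_0,\ell)(\rho,\rho')(\ell',\ell_0)=2$. With the Jacobi
identity of $\mathfrak g$, equation (\ref{Jac2}) reduces to
\begin{equation}
(\lambda_0-\lambda_1)\,[[t_1,t_2],t_3]=0 .
\end{equation}
\emph{So for odd $s\geq3$, $d\geq6$ and
$[[\mathfrak g,\mathfrak g],\mathfrak g]\neq0$, the curvature (\ref{R2}) has no
cubic continuation in a system of ordinary gauge fields and non-gauge fields.}

\section{The general spin $s$ case}

From now on $s$ and $d\geq2$ are arbitrary. We introduce three commuting scalar
variables on the quadric
\begin{equation}
v^2-uw=\tfrac14
\end{equation}
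and define a product of matrix-valued functions of $x,a,u,v,w$:
\begin{equation}\label{prod}
\begin{gathered}
F_1\circ F_2=F_1\,e^{\Omega}F_2,\\
\Omega=u\,\overleftarrow\partial_{\!a}\!\cdot\!\overrightarrow\partial_{\!a}
+(v+\tfrac12)\,\overleftarrow\partial_{\!a}\!\cdot\!\overrightarrow\nabla
+(v-\tfrac12)\,\overleftarrow\nabla\!\cdot\!\overrightarrow\partial_{\!a}
+w\,\overleftarrow\nabla\!\cdot\!\overrightarrow\nabla .
\end{gathered}
\end{equation}
It is associative, because $\Omega$ is bilinear in commuting derivatives that do
not act on its coefficients. For the moment all functions are polynomials, so
all sums are finite. The operators
\begin{equation}\label{sl2}
\begin{gathered}
D=(a\nabla)+J,\qquad J=u\partial_v+2v\partial_w,\qquad
\bar D=(x\partial_a)+w\partial_v+2v\partial_u,\\
N=[D,\bar D]=(a\partial_a)-(x\nabla)+2u\partial_u-2w\partial_w
\end{gathered}
\end{equation}
preserve the quadric and form an $sl_2$ algebra. We call the eigenvalue of $N$
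the weight. All three are derivations of $\circ$. For $D$, the commutator of
$(a\nabla)$, acting on both factors, with $\Omega$ is
\[
-u\big(\overleftarrow\nabla\!\cdot\!\overrightarrow\partial_{\!a}
+\overleftarrow\partial_{\!a}\!\cdot\!\overrightarrow\nabla\big)
-2v\,\overleftarrow\nabla\!\cdot\!\overrightarrow\nabla=-J\Omega ,
\]
and the check for $\bar D$ is the same. Therefore the transformations
\begin{equation}\label{gauge}
\delta_\Lambda H=D\Lambda+H\circ\Lambda-\Lambda\circ H
\end{equation}
close exactly:
$[\delta_{\Lambda_1},\delta_{\Lambda_2}]=\delta_{[\Lambda_1,\Lambda_2]_\circ}$.

To find the field content we expand in the spherical harmonics $J^iw^j$,
$0\leq i\leq2j$, which form a basis of the polynomials on the quadric. The
coefficients transform as
$\delta_{(0)}H_{j,i}=(a\nabla)\Lambda_{j,i}+\Lambda_{j,i-1}$. Those with $i>0$
are removed by algebraic shifts, and there remain
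\begin{equation}
\phi_j=\sum_{i=0}^{2j}(-a\nabla)^iH_{j,i},\qquad
\delta_{(0)}\phi_j=(a\nabla)^{2j+1}\Lambda_{j,2j}.
\end{equation}
The ordinary fields form the sector $j=0$. We denote the projection on it by
$\langle\ \rangle$ and normalize
\begin{equation}\label{norm}
\langle H\rangle=h^{(0)}+\sum_{s\geq1}g_sh^{(s)},\qquad
\langle\Lambda\rangle=\sum_{s\geq1}g_s\epsilon^{(s-1)},\qquad
g_s=(-1)^{s-1}\frac s2 .
\end{equation}

We now fix a point $x$ and replace $H$ and $\Lambda$ by $H(x+y)$ and
$\Lambda(x+y)$. The operators (\ref{prod}) and (\ref{sl2}) act from here on in
the variable $y$. Polynomials in $y,a,u,v,w$ form a sum of finite-dimensional
$sl_2$ modules, so their space splits as
\[
\ker\bar D\oplus\im D=\ker D\oplus\im\bar D .
\]
Let $G$ vanish on $\ker\bar D$ and invert $D:\im\bar D\to\im D$. Then
$\Pi=1-DG$ projects on $\ker\bar D$, and $1-GD$ projects on $\ker D$. On
functions of weight $m$,
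\begin{equation}
G=\sum_{l\geq0}\frac{(-1)^l\bar D^{l+1}D^l}{(l+1)!\,(m)_{l+1}}\quad(m\geq1),
\qquad
G=\sum_{l\geq0}\frac{(-1)^lD^l\bar D^{l+1}}{(l+1)!\,(2-m)_{l+1}}\quad(m\leq0),
\end{equation}
where $(m)_l$ is the rising factorial. Indeed,
$[D,\bar D^{l+1}]=(l+1)\bar D^l(N-l)$ gives $DG=1$ in the first case and $GD=1$
in the second. In particular $\Pi$ vanishes at positive weight.

Write $H\circ G$ for the operator $F\mapsto H\circ(GF)$, and define
\begin{equation}\label{C}
\Pi_H=\Pi\sum_{r\geq0}(-H\circ G)^r,\qquad C=\Pi_HH .
\end{equation}
This is the series (\ref{new}). The spin $s$ curvature is the part of
$\langle C\rangle$ of degree $s$ in both $y$ and $a$:
\begin{equation}\label{Rs}
R^{(s)}(x;y,a)=\frac{(s+1)!}{g_s}\,\langle C\rangle_{s,s}.
\end{equation}
It is killed by $(y\partial_a)$, so it has the Young symmetry $(s,s)$ at every
order. Its linear term is $R_{(1)}(x;y,a)$, because each of the $s+1$ terms of
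$\Gamma^{(s)}(x;y,a)$ equals $(y\nabla)^sh$ modulo the image of
$(a\partial_y)$.

Locality follows by counting weights. The operations $\circ$ and $\Pi$ preserve
the weight, $G$ lowers it by two, and each derivative of a field comes with one
$y$, of weight $-1$. Consider $r$ component fields whose monomials in $a,u,v,w$
have weights $s_1,\dots,s_r$; for ordinary fields these are the spins. The
corresponding term of $R^{(s)}$ contains exactly
\begin{equation}\label{count}
q=2+\sum_{i=1}^r(s_i-2)
\end{equation}
derivatives. The same counting applies to the other coefficients of $C$ and to
all formulas below. For a given list of component fields, each formula is
therefore a relation between differential operators of finite order. Once proved
for polynomials, it holds for smooth fields.

To prove covariance we introduce
\[
D_HF=DF+H\circ F,\qquad U=1-G\sum_{r\geq0}(-H\circ G)^rH .
\]
The operator $\Pi_H$ is the identity on $\ker\bar D$. From
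$D_HG=1+H\circ G-\Pi$ we find
\begin{equation}\label{two}
D_HU=C,\qquad \Pi_HD_HG=0 .
\end{equation}
Any function $X$ equals $U\circ k[X]$ modulo $\im G$, where $k[X]\in\ker D$ is
obtained by iterating $k=(1-GD)(X-(U-1)\circ k)$. Since
$D_H(U\circ k)=C\circ k$, (\ref{two}) gives
\begin{equation}\label{key}
\Pi_HD_HX=\Pi_H\big(C\circ k[X]\big).
\end{equation}
Varying $C=D_HU$ with (\ref{gauge}) we get
\[
\delta C=D_H(\Lambda\circ U+\delta U)-\Lambda\circ C .
\]
Here $\delta C\in\ker\bar D$ and $\delta U\in\im G$. Applying $\Pi_H$ we arrive
at the exact transformation law
\begin{equation}\label{cov}
\delta_\Lambda C=\Pi_H\big(C\circ k[\Lambda\circ U]-\Lambda\circ C\big).
\end{equation}
Similarly, let $\partial_\mu=\partial/\partial y^\mu$. The derivation
$\nabla_\mu-\partial_\mu$ kills $H(x+y)$ and commutes with $D_H$. Applying it to
$C=D_HU$ and using (\ref{key}) gives the Bianchi identities
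\begin{equation}\label{Bia}
\nabla_\mu C=\Pi_H\big(\partial_\mu C-C\circ k[\partial_\mu U]\big).
\end{equation}

The same formulas characterize the pure gauge fields, $H=-DV\circ V^{-1}$ with
$V=1+\dots$\,. If $C=0$, we can take $V=U$. Conversely, if $D_HV=0$, then
(\ref{key}) gives $\Pi_H(C\circ k[V])=0$. The left hand side is $C$ plus terms
linear in $C$ of higher order, so $C=0$.

It remains to express all coefficients $C^\alpha$ of $C$, in a basis of
$\ker\bar D$, through one curvature for each field. Their linear parts form a
basis of the linear gauge invariants, and these depend only on the $\phi_j$.
Take the rank $s$ part of $\phi_j$. Its Taylor term of degree $l$ decomposes
under $GL(d)$ without multiplicities, with highest vectors
\[
\psi_{l,t}=(a^1y^2-a^2y^1)^t(a^1)^{s-t}(y^1)^{l-t},\qquad 0\leq t\leq\min(l,s).
\]
The image of $(a\partial_y)^{2j+1}$ consists of the components with
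$t<t_0=\max(s-2j,0)$. We call the component $l=t=t_0$ the linear curvature of
this field. The same combination of the full $C^\alpha$ is its curvature; for
$j=0$ this is (\ref{Rs}).

Now $\partial_2\psi_{l,t}=t\,\psi_{l-1,t-1}$. Moreover, the Fock scalar product
of $\partial_1^{\,l-t_0}\psi_{l,t_0}$ with $\psi_{t_0,t_0}$ is
$\|\psi_{l,t_0}\|^2\neq0$. So every component with $t\geq t_0$ appears in some
derivative of the linear curvature. By Schur's lemma there are differential
operators $L^\alpha$ with constant coefficients such that $L^\alpha R$ and
$C^\alpha$ have the same linear part. Repeated use of (\ref{Bia}) then gives
\begin{equation}\label{M}
L^\alpha R=C^\alpha+M^\alpha{}_\beta\,C^\beta,\qquad M=O(H).
\end{equation}
Hence $C=(1+M)^{-1}LR$, where the sums are finite for each list of fields by the
counting of weights. Inserting this into (\ref{cov}), we obtain
\begin{equation}\label{Lie}
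\delta_\Lambda R=\mathcal L_\Lambda(H)\,R ,
\end{equation}
with $\mathcal L_\Lambda(H)$ a matrix of differential operators.
\emph{Thus (\ref{C}) solves the covariant Noether equation to all orders, and
the curvatures vanish identically exactly for pure gauge fields.}

\section{Quadratic term of the full curvature}

We now show that this solution continues (\ref{T}) and (\ref{R2}). The
projection $\langle\ \rangle$ kills monomials with unequal powers of $u$ and
$w$. It also kills $J(wf(v))=((v^2-\frac14)f)'$, and so
\begin{equation}\label{av}
\langle f(v)\rangle=\int_{-1/2}^{1/2}f(v)\,dv .
\end{equation}
In particular $\langle\Omega^r\rangle$ contains $r$ derivatives in $a$ and $r$
in $x$. So the spin $s$ selfcoupling $T'$ of (\ref{gauge}) and its bracket are
\begin{equation}
T'(h,\epsilon)=\frac{g_s}{n!}\big(h\langle\Omega^n\rangle\epsilon
-\epsilon\langle\Omega^n\rangle h\big),\qquad
B'(\epsilon_1,\epsilon_2)=\frac{g_s}{n!}
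\big(\epsilon_1\langle\Omega^n\rangle\epsilon_2
-\epsilon_2\langle\Omega^n\rangle\epsilon_1\big).
\end{equation}

The quadric was chosen so that $\Omega$ factorizes. For $u\neq0$ put
$\lambda=(v-\frac12)/u$ and $\mu=(v+\frac12)/u$. Then
\[
\Omega=u\,(\overleftarrow\partial_{\!a}+\lambda\overleftarrow\nabla)\cdot
(\overrightarrow\partial_{\!a}+\mu\overrightarrow\nabla).
\]
A Killing tensor of rank $n$ obeys $k(x+\lambda c;a+c)=k(x-\lambda a;a+c)$. The
part of degree $n$ in $c$ of this relation is
\[
\frac1{n!}\big[(c\partial_a)+\lambda(c\nabla)\big]^nk(x;a)=k(x-\lambda a;c).
\]
Therefore
\[
\frac1{n!}\,k_1\Omega^nk_2=n!\,u^n\,k_1(x-\lambda a;c)*_ck_2(x-\mu a;c).
\]
In the expansion in $\lambda$ and $\mu$ only the terms of total degree $n$
survive the projection. By (\ref{av}) they are beta integrals,
\[
\langle u^n\lambda^{n-l}\mu^l\rangle
=\big\langle(v-\tfrac12)^{n-l}(v+\tfrac12)^l\big\rangle
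=(-1)^{n-l}\frac{l!\,(n-l)!}{(n+1)!}.
\]
Comparing with (\ref{P}), we find
\begin{equation}\label{match}
\frac1{n!}\,k_1\langle\Omega^n\rangle k_2=\frac1s\,P(k_1,k_2).
\end{equation}
With the normalization (\ref{norm}), the difference $\tilde B=B'-B$ thus
vanishes on all pairs of Killing tensors.

This allows us to write down the required redefinitions. In the following
formulas the arguments are Taylor series at $x$, independent of $u,v,w$. Put
\begin{equation}
E(h,\epsilon)=\tilde B\big(Gh,\;\epsilon-\tfrac12GD\epsilon\big)\big|_{y=0}.
\end{equation}
Since $\epsilon-GD\epsilon$ is Killing and $\tilde B$ is antisymmetric,
\[
E(D\epsilon_1,\epsilon_2)-E(D\epsilon_2,\epsilon_1)
=\tilde B(\epsilon_1,\epsilon_2).
\]
By (\ref{Bdef}), for $\tilde T=T'-T-(a\nabla)E$ the expression
$\tilde T(D\epsilon_1,\epsilon_2)$ is symmetric in the two parameters. Hence
\begin{equation}
Q(h_1,h_2)=\tilde T(DGh_1,Gh_2)\big|_{y=0}
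\end{equation}
is symmetric as well. The operator $\tilde T$ contains only $n$ derivatives, and
$h=DGh+O(y^s)$ because $\Pi$ vanishes at positive weight. So at $y=0$
\[
\tilde T(h,\epsilon)=\tilde T(DGh,\epsilon)=\tilde T(D\epsilon,Gh)
=Q(D\epsilon,h).
\]
It follows that in the variables
\begin{equation}
h'=h-\tfrac12Q(h,h),\qquad \epsilon'=\epsilon+E(h,\epsilon)
\end{equation}
the selfcoupling in the gauge transformation is exactly (\ref{T}). We make this
invertible local change for every $s$ and drop the primes.

Let $R_{(2)}+S(h,h)$, with $S$ symmetric, be the selfcoupling of (\ref{Rs}) in
the new variables. By (\ref{cov}) it satisfies (\ref{Noe}), as does $R_{(2)}$.
So $S$ vanishes when both arguments are pure gauge. With $h=\Pi h+DGh$ this
gives
\[
S(h,h)=S(\Pi h,\;h+DGh)\big|_{y=0}.
\]
Let $C_s$ be the part of $\langle C\rangle/g_s$ of degree $s$ in $a$. Its linear
term is $\Pi h^{(s)}$, and we define
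\begin{equation}\label{final}
\mathcal R^{(s)}=R^{(s)}-S\big(C_s,\;h^{(s)}+DGh^{(s)}\big)\big|_{y=0}.
\end{equation}
The subtracted term is linear in $C$ with coefficients of order $H$. So
(\ref{M}) and (\ref{Lie}) hold for $\mathcal R$ as well.
\emph{The curvature (\ref{final}) is covariant to all orders, and its linear
term and selfcoupling are exactly $R_{(1)}$ and (\ref{R2}).}

We can now compare with the Moyal system of \cite{Segal,Vas,Grig}. The operator
\[
\Theta=\exp\tfrac12\big[u\,\partial_a^2+2v\,(\partial_a\nabla)+w\nabla^2\big]
\]
commutes with $D$. It turns the Moyal product, which is (\ref{prod}) without the
terms containing $u,v,w$, into $\circ$. The Moyal system is therefore the
truncation $H=\Theta\check H$, with $\check H$ independent of $u,v,w$. On it
$\langle H\rangle=\langle\Theta\rangle\check H$ is an invertible triangular
change of basis. A traceless Killing tensor is also killed by
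$(\partial_a\nabla)$ and $\nabla^2$, so $\Theta$ leaves it unchanged. By
(\ref{match}), in this basis the Moyal system reproduces the bracket (\ref{B})
on traceless Killing tensors, for every spin. In the cases covered by Section 3
it cannot do so on all Killing tensors, in any basis.

\section{The case of (A)dS space}

We use the ambient description of \cite{Frons,Grig}. Every vector gets an extra
component, $\hat x=(x^\bullet,x)$, $\hat a=(a^\bullet,a)$, and lower indices are
contracted with ${\rm diag}(\kappa,\eta^{\mu\nu})$. The surface
$(x^\bullet)^2+\kappa x^2=1$ has constant curvature $\kappa$. The ambient
versions of (\ref{sl2}) are derivations of the ambient product (\ref{prod}). So
the transformations (\ref{gauge}) and their commutators respect the conditions
\begin{equation}\label{con}
\hat{\bar D}\hat F=0,\qquad \hat N\hat F=m\hat F,
\end{equation}
with $m=0$ for parameters and $m=2$ for fields. For $j=0$ these are the usual
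conditions of transversality and homogeneity. Their general solution is
\begin{equation}\label{ext}
\hat F=\exp\Big(-\frac{a^\bullet}{x^\bullet}\bar D\Big)\,(x^\bullet)^{N-m}F ,
\end{equation}
where $F$ is the unconstrained restriction to $x^\bullet=1$, $a^\bullet=0$. The
$x^\mu$ are then Beltrami coordinates, and $\hat D$ acts on $F$ as $D$. Only the
product has changed, by a power series in $\kappa$.

We define $C$ at $x=0$ by (\ref{C}) with the new product. The definition is
Lorentz covariant, so isometries carry it to every point. By (\ref{ext}), a
function of weight $N$ has degree $N-m$ in $x^\bullet,a^\bullet$, and each
factor $\kappa$ in the product lowers this degree by two. So in (\ref{count})
the number $q$ is replaced by $q+2p$ for a term with $\kappa^p$. Every term is
again local, and it is polynomial in $\kappa$.

The proof of (\ref{cov}) used only associativity and the Leibniz rule for $D$,
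so it is unchanged. In (\ref{Bia}), $\nabla_\mu$ becomes the covariant
derivative. The operator $\partial_\mu$ becomes the isometry generator
$\partial_\mu+O(\kappa)$, again a derivation commuting with $D$. In (\ref{M})
the matrix $M$ acquires terms of order $\kappa$, and $1+M$ remains invertible.
Hence (\ref{Lie}) holds.

To identify the quadratic term we read (\ref{Gam})--(\ref{P}) in the ambient
space. The expressions $T$ and $P$ have the required homogeneity. They are also
transverse, by
\[
(\hat x\partial_{\hat a})(\hat a\hat\nabla)^l\epsilon(\hat x;\hat c)
=l(s-l)\,(\hat a\hat\nabla)^{l-1}\epsilon(\hat x;\hat c).
\]
For $P$ this is a direct check. For $T$ we use that a linear identity with fewer
than $s$ derivatives need only be tested on pure gauge fields, since
$h=DGh+O(y^s)$, and there (\ref{dGam}) applies. The derivations of (\ref{Noe})
and (\ref{match}) hold in the ambient space word for word. The redefinitions of
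Section 5, made at $x=0$ and transported by isometries, therefore bring the
selfcoupling to the ambient form of (\ref{T}) and (\ref{R2}).

Finally, testing again on pure gauge fields, we find
\[
(\hat x\partial_{\hat c})\Gamma^{(n-l)}(\hat x;\hat c,\hat a)
=(s-l)(l+1)\,\Gamma^{(n-l-1)}(\hat x;\hat c,\hat a).
\]
At $\hat x=(1,0)$ the coefficient of $(c^\bullet)^l$ in $\Gamma$ is thus
$\frac{s!}{(s-l)!}\Gamma^{(n-l)}$. In the contraction $*_{\hat c}$ this
component enters with the factor $\kappa^l/\binom nl$. We obtain the (A)dS
continuation of (\ref{R2}):
\begin{equation}
R_{(2)}=\frac12\,A^s\sum_{l=0}^{s-1}
\frac{\kappa^l}{\binom{s-1}{l}\,[(s-l)!]^2}\;
\Gamma^{(s-1-l)}(x;c,e)*_c\Gamma^{(s-1-l)}(x;c,f).
\end{equation}
Here the symbols (\ref{Gam}) are computed in Beltrami coordinates centered at
the point in question. The whole de Wit--Freedman hierarchy now contributes. For
a single spin 2 field the additional term is the quadratic part of
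$\kappa\,[g(a,a)g(b,b)-g(a,b)^2]$, as it should be.

All our results are off shell and hold as formal power series in the fields. We
have not constructed an action or field equations. The obstruction of Section 3
is proved for odd spins in flat space with $d\geq6$. Whether the fields of
higher depth can be avoided for even spins, in lower dimensions, or for
$\kappa\neq0$ remains open.

\end{document}
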